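\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\DeclareMathOperator{\projdim}{proj\,dim}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}
\title[Dirac's theorem and connected sets]
{Dirac's theorem on chordal graphs and the number of connected sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive Dirac's theorem, that the chordal graphs are exactly the
$1$-skeletons of quasi-trees, from one counting inequality. The proof is
self-contained and needs no induction.
\end{abstract}
\maketitle

\section*{Introduction}

A finite graph is \emph{chordal} if it has no chordless cycle with four or
more vertices. The structure of these graphs was found by Dirac \cite{D}.
In the form given to it by Herzog, Hibi and Zheng \cite[Theorem 3.3]{HHZ},
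his theorem says that they are precisely the $1$-skeletons of quasi-trees.
The proof in \cite{HHZ} is algebraic. It rests on the theorems of Fr\"oberg,
Terai and Hilbert--Burch, and on a study of Taylor relations.

Several elementary proofs are known. Most of them first produce a
\emph{simplicial} vertex, one whose neighbors are pairwise adjacent. Dirac's
method uses minimal separators, and an induction which carries two nonadjacent
simplicial vertices. The shortest earlier argument known to us takes a maximal
connected set which does not dominate the graph, determines how its
neighborhood is joined to the remaining vertices, and applies induction to
those; see \cite[Chapter 66]{S}, and \cite{BDHT} for a version using
contractions. In both cases a second induction deletes simplicial vertices
one by one. The outcome is an order in which the earlier neighbors of each
vertex are pairwise adjacent, the reverse of a perfect elimination order
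\cite{FG}. Other proofs build this order by a search procedure \cite{RTL,TY},
or attach one maximal clique after another while maintaining a condition on
the remaining components, as was recently done for infinite graphs in
\cite{PRS}.

The purpose of this paper is to replace these recursive constructions by a
formula. Let $\gamma(v)$ be the number of connected vertex sets which contain
neither $v$ nor a neighbor of $v$. A few lines show that in a chordal graph
\[
\gamma(u)+\gamma(w)>2\gamma(v)
\]
whenever $u$ and $w$ are nonadjacent neighbors of $v$. Hence sorting the
vertices by $\gamma$ gives the whole order at once, and then sorting the
maximal cliques lexicographically exhibits the quasi-tree. This is the sense
in which the proof is simpler: no simplicial vertex has to be found first, no
separator is analyzed, and there is no induction hypothesis or invariant to
maintain. We do not propose $\gamma$ as an efficient way to compute the order.

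Two earlier ideas are close to this inequality. Maffray, Trotignon and
Vu\v{s}kovi\'c \cite[Theorem 2.2]{MTV} delete a vertex together with its
neighbors, and choose the vertex so that the sizes of the remaining components
are lexicographically maximal. In a chordal graph such a vertex is simplicial.
To obtain an order they repeat the choice in each remaining subgraph. The step
of passing from $v$ to $w$ and adjoining $u$ to a connected set is taken from
their argument. Sz\'ekely and Wang \cite{SW} showed that in a tree the number
of subtrees containing a vertex is strictly concave along paths. We have not
found the inequality for chordal graphs, or the resulting proof, in the
literature.

Section 1 contains the definitions and two elementary facts on quasi-trees.
The inequality is Lemma \ref{convex} in Section 2, and Dirac's theorem is
deduced in Section 3, see Theorem \ref{Dirac}. Section 4 is an application and
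is not needed for the proof. There we recover the description of quasi-trees
by projective dimension, from which Dirac's theorem is derived in \cite{HHZ}.

\section{Clique complexes and quasi-trees}

Let $G$ be a simple graph on $[n]=\{1,\ldots,n\}$. A \emph{clique} is a set of
pairwise adjacent vertices. The cliques form a simplicial complex $\Delta(G)$
whose $1$-skeleton is $G$.

A simplicial complex on $[n]$ is understood to contain all singletons, and its
maximal faces are its \emph{facets}. An order $F_1,\ldots,F_m$ of the facets
is a \emph{leaf order} if for each $i>1$ there is $k<i$ such that
\[
F_j\cap F_i\subseteq F_k\quad\text{for all } j<i.
\]
One then calls $F_k$ a \emph{branch} of $F_i$. A complex which has a leaf
order is a \emph{quasi-tree}. As in \cite{HHZ}, it need not be connected.

The following two lemmas translate between orders of vertices and orders of
facets. That this can be done is standard, see \cite{BP,LMW}. We give direct
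proofs. In the \emph{lexicographic order}, a facet $F$ precedes a facet $H$ if
the smallest vertex lying in exactly one of them lies in $F$.

\begin{Lemma}\label{lex}
Suppose that the smaller neighbors of each vertex of $G$ are pairwise
adjacent. Then the lexicographic order is a leaf order of $\Delta(G)$.
\end{Lemma}

\begin{proof}
Let $Q_v$ be the clique formed by $v$ and its smaller neighbors, and let $B_v$
be the first facet containing $v$. Then $Q_v\subseteq B_v$. Indeed, choose a
facet $H\supseteq Q_v$. We have $B_v\cap[v]\subseteq Q_v=H\cap[v]$, and if the
inclusion were proper, $H$ would precede $B_v$.

Let $F$ be a facet other than the first. If $F$ meets no earlier facet, any
earlier facet is a branch. Otherwise let $v$ be the largest vertex of $F$
which lies in an earlier facet. Then $B_v$ precedes $F$, and
$F'\cap F\subseteq F\cap[v]\subseteq Q_v\subseteq B_v$ for each facet $F'$
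preceding $F$. Thus $B_v$ is a branch of $F$.
\end{proof}

\begin{Lemma}\label{free}
Let $\Delta$ be a quasi-tree on $[n]$ with $1$-skeleton $G$. Then each
nonempty set $W\subseteq[n]$ has a vertex which, together with its neighbors
in $W$, forms a face of $\Delta$.
\end{Lemma}

\begin{proof}
Let $F_1,\ldots,F_m$ be a leaf order, and let $i$ be minimal such that every
face contained in $W$ lies in one of $F_1,\ldots,F_i$. Some $v\in W\cap F_i$
lies in no earlier facet. This is clear for $i=1$, and for $i>1$ the set
$W\cap F_i$ would otherwise lie in a branch of $F_i$, against the minimality
of $i$. Hence every edge joining $v$ to a vertex of $W$ lies in $F_i$.
\end{proof}

\section{Connected sets away from a vertex}

A set of vertices of $G$ is \emph{connected} if it is nonempty and induces a
connected subgraph. We write $\cC(v)$ for the family of connected sets which
contain neither $v$ nor a neighbor of $v$, and we set $\gamma(v)=|\cC(v)|$.

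\begin{Lemma}\label{convex}
Let $G$ be chordal, and let $u$ and $w$ be distinct nonadjacent neighbors of
$v$. Then $\gamma(u)+\gamma(w)>2\gamma(v)$.
\end{Lemma}

\begin{proof}
No member of $\cC(v)$ contains $u$ or $w$. Let $\cU$ consist of the members
which contain a neighbor of $u$, and $\cW$ of those which contain a neighbor
of $w$. No set $C$ belongs to both, since a shortest path from $u$ to $w$ with
inner vertices in $C$ would form with $v$ a chordless cycle of length at least
$4$. Therefore $\cC(w)$ contains the pairwise distinct sets
\[
C\quad(C\in\cC(v)\setminus\cW),\qquad
C\cup\{u\}\quad(C\in\cU),\qquad \{u\}.
\]
Thus $\gamma(w)>\gamma(v)-|\cW|+|\cU|$. By symmetry,
$\gamma(u)>\gamma(v)-|\cU|+|\cW|$. Now add the two inequalities.
\end{proof}

Chordality enters only through $\cU\cap\cW=\emptyset$. This observation is
classical and goes back to \cite{D} and \cite{LB}.

\section{A counting proof of Dirac's theorem}

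\begin{Theorem}[Dirac]\label{Dirac}
For a graph $G$ on $[n]$ the following are equivalent:
\begin{enumerate}
\item[(a)] $G$ is chordal;
\item[(b)] $\Delta(G)$ is a quasi-tree;
\item[(c)] $G$ is the $1$-skeleton of a quasi-tree on $[n]$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(a)$\Rightarrow$(b): Number the vertices so that
$\gamma(1)\leq\cdots\leq\gamma(n)$. Two smaller neighbors $u,w$ of a vertex
$v$ satisfy $\gamma(u)+\gamma(w)\leq2\gamma(v)$, so they are adjacent by Lemma
\ref{convex}. Hence Lemma \ref{lex} applies.

(b)$\Rightarrow$(c): The $1$-skeleton of $\Delta(G)$ is $G$.

(c)$\Rightarrow$(a): Apply Lemma \ref{free} to the vertex set of a cycle of
length at least $4$. It yields a vertex whose two neighbors along the cycle
are adjacent, and this is a chord.
\end{proof}

The quasi-tree in (c) is necessarily $\Delta(G)$, because Lemma \ref{free},
applied to a nonempty clique $W$, says that $W$ is a face.

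As an illustration we take the example of \cite[Section 2]{HHZ}, the graph
with maximal cliques $abc$, $bcd$, $cde$ and $cdf$. The vertices not adjacent
to $e$ are $a,b,f$, and the only edge among them is $ab$, so that
$\gamma(e)=4$. Altogether one finds
\[
\begin{array}{c|cccccc}
v&c&d&b&e&f&a\\ \hline
\gamma(v)&0&1&2&4&4&6
\end{array}
\]
and the resulting leaf order is $cdb,\ cde,\ cdf,\ cba$.

\section{Alexander duals of quasi-trees}

Let $K$ be a field and $S=K[x_1,\ldots,x_n]$, and put $x_F=\prod_{i\in F}x_i$.
For a simplicial complex $\Delta$ on $[n]$, let $I(\Delta^c)$ be the ideal
generated by the monomials $x_{[n]\setminus F}$, where $F$ runs through the
facets. It is the Stanley--Reisner ideal of the Alexander dual of $\Delta$.
Standard arguments with colon ideals and localization now give
\cite[Corollary 2.2]{HHZ} as a consequence of Theorem \ref{Dirac}. We exclude
the simplex, for which $I(\Delta^c)=S$.

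\begin{Corollary}\label{projdim}
Let $\Delta$ have at least two facets, and let $I=I(\Delta^c)$. Then $\Delta$
is a quasi-tree if and only if $\projdim I=1$.
\end{Corollary}

\begin{proof}
Let $F_1,\ldots,F_m$ be a leaf order and $f_i=x_{[n]\setminus F_i}$. If $F_k$
is a branch of $F_i$, then
\[
(f_1,\ldots,f_{i-1}):f_i=(x_{F_i\setminus F_j}\mid j<i)=(x_{F_i\setminus F_k}).
\]
So the ideals $(f_1,\ldots,f_i)$ filter $I$ with factors of projective
dimension at most $1$. As $I$ is not principal, $\projdim I=1$.

Conversely, let $\projdim I=1$, and let $G$ be the $1$-skeleton of $\Delta$.
For $W\subseteq[n]$, let $J$ be the ideal of $R=K[x_i\mid i\in W]$ generated
by the $x_{W\setminus E}$ with $E\in\Delta$ and $E\subseteq W$. The ring $S'$
obtained from $S$ by inverting the variables outside $W$ is free over $R$, and
$JS'=IS'$. Hence $\projdim_R J\leq1$.

If $W$ is a minimal nonface, then $J=(x_i\mid i\in W)$ has projective
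dimension $|W|-1$, so $|W|\leq2$. It follows that $\Delta=\Delta(G)$.

Suppose that $W=\{1,\ldots,r\}$, in this order, is a chordless cycle with
$r\geq4$. Then $J$ is minimally generated by the $r$ monomials
$g_i=x_W/(x_ix_{i+1})$, with indices modulo $r$, so its first syzygy module is
free of rank $r-1$. However, the $r$ relations $x_{i+1}g_i=x_{i-1}g_{i-1}$
have the least possible degree and distinct multidegrees, and so they are part
of a minimal system of generators of this module. This contradiction shows
that $G$ is chordal. By Theorem \ref{Dirac}, $\Delta=\Delta(G)$ is a
quasi-tree.
\end{proof}

\end{document}
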